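\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}
\title{The socle of a Leavitt path algebra via lowest degree terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n
Gonz\'alez and Siles Molina on the socle of the Leavitt path algebra $L_K(E)$ of an arbitrary graph: it is the
ideal generated by the line points, and it is a direct sum of matrix algebras over $K$. The main step is that
every nonzero left ideal contains an isomorphic copy of $L_K(E)v$ for some vertex $v$. This follows by
inspecting one term of lowest degree. The Reduction Theorem, semiprimeness and the structure theory of simple
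rings are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Leavitt path algebras were defined for row-finite graphs in \cite{AA1,AMP}, and infinite emitters were admitted
in \cite{AA3,Tomforde}. Their socle was computed by Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez
and Siles Molina, first for row-finite graphs \cite{AMMS1} and then for all countable graphs
\cite[Theorems 5.2 and 5.6]{AMMS2}. The socle is the ideal generated by the line points, and it is a direct sum
of matrix algebras of finite or infinite size over the base field.

The difficulty is to attach a vertex to an arbitrary minimal left ideal. In those papers this is done with what
is now called the Reduction Theorem (\cite[Proposition 3.1]{AMMS1}, \cite[Theorem 2.2.11]{AAS}): any nonzero
element can be multiplied, on both sides, into either a vertex or a nonzero Laurent polynomial in a cycle without
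exits. It is proved by two inductions, the second of which analyzes how closed paths overlap. The polynomial
alternative is then excluded by identifying a corner with $K[x,x^{-1}]$. The rest of the proof in \cite{AMMS2}
uses semiprimeness, a case analysis of monomials, and the structure theory of simple rings with minimal
one-sided ideals.

Abrams, Rangaswamy and Siles Molina \cite[Proposition 1.9 and Theorem 1.11]{ARS} removed the countability
assumption and shortened the treatment of left ideals generated by vertices. For the other minimal left ideals
they rely on the original argument. A textbook account is \cite[Section 2.6]{AAS}. Two further approaches are
available. Clark, Gil Canto, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Ruiz Campos \cite{CGMMR} work in a
groupoid model, where they produce an isolated unit and study the group algebra of its isotropy group. Ko\c{c}
and \"Ozayd{\i}n \cite{KO} obtain the simple projective modules from the classification of all finitely
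generated projective modules.

Our aim is a proof which starts from the defining relations and needs none of these tools. It rests on the
observation that a left ideal does not have to be reduced to a vertex. It is enough to reach an element
\[
kv+(\text{terms of positive degree}),\qquad 0\neq k\in K,\ v\in E^0,
\]
because right multiplication by such an element is injective on $L_K(E)v$. Hence $L_K(E)v$ embeds in the given
left ideal, and if that ideal is minimal the embedding is onto. Exits of cycles never have to be considered.

Elements of the displayed form already occur midway through the proof of \cite[Proposition 3.1]{AMMS1}, which
builds on \cite{AA1} and is the closest precedent for our argument. Comparing lowest components is a standard
device for $\mathbb Z$-graded rings. What we add is a direct choice of the two multipliers, with no induction
(Lemma \ref{lowest}), and the embedding (Proposition \ref{embed}), which replaces the remainder of the Reduction
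Theorem and the study of its exceptional case. The other half of the theorem is read off from a single
orthogonality relation (Lemma \ref{orth}).

Section 1 fixes the notation and Section 2 proves the embedding. The minimal left ideals are found in Section 3.
Section 4 describes the socle, by generators in Theorem \ref{generators} and as an algebra in Theorem
\ref{structure}. No result from the literature is assumed, and the graph may have any cardinality.

\section{Graphs and their Leavitt path algebras}

Throughout, $K$ is a field and $E=(E^0,E^1,r,s)$ is a directed graph. A vertex is a \emph{sink}, a
\emph{regular vertex} or an \emph{infinite emitter} according as it emits no edges, a finite positive number of
edges, or infinitely many. It is a \emph{bifurcation} if it emits at least two. A \emph{path}
$\mu=e_1\cdots e_n$ satisfies $r(e_i)=s(e_{i+1})$ and has length $l(\mu)=n$; vertices count as paths of length
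$0$. A \emph{cycle} is a closed path of positive length whose edges have distinct sources. We write $T(v)$ for
the set of ranges of the paths with source $v$. The vertex $v$ is a \emph{line point} if no vertex of $T(v)$ is
a bifurcation or the base of a cycle, and $P_l(E)$ is the set of line points.

The \emph{Leavitt path algebra} $L=L_K(E)$ has as generators the vertices, which are orthogonal idempotents, and
elements $e,e^*$ for $e\in E^1$. The relations are $s(e)e=e=er(e)$, $r(e)e^*=e^*=e^*s(e)$ and
\[
\text{(CK1)}\quad e^*f=\delta_{e,f}\,r(e),\qquad\qquad
\text{(CK2)}\quad v=\sum_{s(e)=v}ee^*\quad\text{for regular } v.
\]
They show that $L$ has a $K$-linear involution $*$ which fixes the vertices and exchanges $e$ with $e^*$. They
also show that $L$ is $\mathbb Z$-graded, with $v$, $e$, $e^*$ in degrees $0$, $1$, $-1$. By (CK1), paths
$\alpha,\beta$ satisfy
\begin{equation}\label{rule}
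\alpha^*\beta=
\begin{cases}
\gamma & \text{if } \beta=\alpha\gamma \text{ for a path } \gamma,\\
\gamma^* & \text{if } \alpha=\beta\gamma \text{ for a path } \gamma,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
So $L$ is spanned by the \emph{monomials} $\alpha\beta^*$, where $\alpha,\beta$ are paths with
$r(\alpha)=r(\beta)$. Finite sums of distinct vertices are local units; in particular $a\in La$ for all $a\in L$.

Monomials are nonzero. Since $\alpha^*(\alpha\beta^*)\beta=r(\alpha)$, it suffices to see this for vertices, and
we recall the usual representation (compare \cite{Chen}). Take the vector space whose basis consists of the
infinite paths and the finite paths ending at a sink. Let $v$ fix the basis paths with source $v$, let $e$ send
$p$ to $ep$ when $s(p)=r(e)$, and let $e^*$ send $ep$ to $p$. In each case all other basis paths are sent to
zero. The relations hold, and every vertex is the source of a basis path, so no vertex acts as zero.

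The \emph{socle} $\Soc(L)$ is the sum of the minimal left ideals of $L$. The ideal generated by
$X\subseteq E^0$ is denoted $I(X)$. A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies
$r(e)\in H$, and \emph{saturated} if it contains every regular vertex $v$ with $r(s^{-1}(v))\subseteq H$.
Finally, $\mathbb M_B(K)$ is the algebra of $B\times B$ matrices over $K$ with finitely many nonzero entries.

\section{Lowest degree terms and left ideals}

We begin by moving a well chosen term of a nonzero element into degree zero.

\begin{lem}\label{lowest}
Let $0\neq a\in L$. There are paths $\alpha,\beta$ with a common range $v$, and a scalar $k\neq0$, such that
\[
\alpha^*a\beta=kv+b,
\]
where $b$ is a linear combination of paths of positive length.
\end{lem}

\begin{proof}
Write $a=\sum_i k_i\alpha_i\beta_i^*$ as a combination of monomials, and fix $N$ with $l(\beta_i)\le N$ for all
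$i$. Whenever $l(\beta_i)<N$ and $r(\beta_i)$ is regular, use (CK2) to replace $\alpha_i\beta_i^*$ by
$\sum_{s(e)=r(\beta_i)}(\alpha_ie)(\beta_ie)^*$. After at most $N$ rounds no such term remains. Collecting
terms, we may assume that the pairs $(\alpha_i,\beta_i)$ are distinct, that the $k_i$ are nonzero, and that
\begin{equation}\label{normal}
l(\beta_i)\le N,\quad\text{with equality if } r(\beta_i) \text{ is regular.}
\end{equation}
Number the terms so that $\beta_1$ is a shortest $\beta_i$, and $\alpha_1$ is shortest among the $\alpha_i$ with
$\beta_i=\beta_1$. If $r(\beta_1)$ is an infinite emitter, let $\gamma$ be an edge with source $r(\beta_1)$
which occurs in no $\beta_i$. Otherwise let $\gamma=r(\beta_1)$. Put $\alpha=\alpha_1\gamma$,
$\beta=\beta_1\gamma$ and $v=r(\gamma)$.

We claim that $\beta_i^*\beta=0$ if $\beta_i\neq\beta_1$. By \eqref{rule} and the choice of $\beta_1$, we need
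only consider $\beta_i=\beta_1\mu$ with $l(\mu)>0$. Then $r(\beta_1)$ is not a sink, and by \eqref{normal} it is
not regular. So it is an infinite emitter, and $\beta_i^*\beta=\mu^*\gamma=0$ by the choice of $\gamma$.
Therefore
\[
a\beta=\sum_{i\,:\,\beta_i=\beta_1}k_i\,\alpha_i\gamma .
\]
The paths $\alpha_i\gamma$ in this sum are distinct, and $\alpha$ is a shortest one. By \eqref{rule}, left
multiplication by $\alpha^*$ sends $\alpha$ to $v$ and each of the others to zero or to a path of positive
length.
\end{proof}

The next statement is our substitute for the Reduction Theorem.

\begin{prop}\label{embed}
Let $M$ be a nonzero left ideal of $L$. There are $v\in E^0$ and $y\in M$ such that the module homomorphism
$Lv\to M$, $x\mapsto xy$, is injective.
\end{prop}

\begin{proof}
Apply Lemma \ref{lowest} to some $0\neq a\in M$, and put $y=\alpha^*a$. Let $0\neq x\in Lv$, and let $x_m$ be its
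nonzero homogeneous component of lowest degree $m$. The component of degree $m$ of $xy\beta=kx+xb$ is
$kx_m\neq0$. Hence $xy\neq0$.
\end{proof}

\begin{exm}
If $E$ is a single loop at a vertex $v$, then $L=K[x,x^{-1}]$ and $v=1$. No multiple of $1+x$ is a vertex, which
is why the Reduction Theorem needs a second alternative. Nevertheless $L(1+x)\cong Lv$, and Proposition
\ref{embed} needs no exception.
\end{exm}

\section{Minimal left ideals}

We first decide when $Lv$ is minimal. The necessary condition is obtained by testing minimality on two elements;
similar test elements are used in \cite[Proposition 2.5]{AMMS1} and \cite[Proposition 1.9]{ARS}.

\begin{prop}\label{necessary}
If $v\in E^0$ and $Lv$ is a minimal left ideal, then $v\in P_l(E)$.
\end{prop}

\begin{proof}
By minimality, $v\in Lx$ for every nonzero $x\in Lv$. Let $\mu$ be a path from $v$ to a vertex $w$.

Suppose that $w$ emits distinct edges $e$ and $f$. Then $v=z(\mu e)^*$ for some $z\in L$, and
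$\mu f=v\mu f=ze^*f=0$, a contradiction.

Suppose that $c$ is a cycle based at $w$. The element $(w+c^*)\mu^*$ of $Lv$ is nonzero, being a sum of two
monomials of different degrees. So $v=z(w+c^*)\mu^*$ for some nonzero $z\in Lw$, and therefore $\mu=z+zc^*$. Let
$z_m$ and $z_n$ be the lowest and highest nonzero components of $z$, where $m\le n$. Then $z+zc^*$ has component
$z_n$ in degree $n$ and component $z_mc^*$ in degree $m-l(c)<n$. The latter is nonzero, because $z_mc^*c=z_m$.
This is impossible, since $\mu$ is homogeneous.
\end{proof}

For a line point $v$, let $B_v$ be the set of those elements of $L$ which can be written as a monomial
$\alpha\beta^*$ with $s(\beta)=v$. Expressions which are equal in $L$ count only once. Clearly $B_v$ spans $Lv$.
The following lemma refines the computation $vLv=Kv$ of \cite[Proposition 1.9]{ARS}.

\begin{lem}\label{orth}
If $v\in P_l(E)$, then $x^*y=\delta_{x,y}\,v$ for all $x,y\in B_v$.
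\end{lem}

\begin{proof}
As $T(v)$ has no bifurcations, (CK2) gives
\begin{equation}\label{line}
\mu\mu^*=s(\mu)\quad\text{for every path $\mu$ with } s(\mu)\in T(v).
\end{equation}
For the same reason, of any two paths with source $v$ one extends the other. If they also have the same range
they are equal, since a closed path of positive length contains a cycle.

Write $x=\alpha\beta^*$ and $y=\sigma\tau^*$ with $s(\beta)=s(\tau)=v$. Then $x^*x=\beta\beta^*=v$. Suppose that
$x^*y=\beta\alpha^*\sigma\tau^*$ is nonzero. By \eqref{rule}, after exchanging $x$ and $y$ if necessary,
$\sigma=\alpha\mu$ for a path $\mu$. Both $\beta\mu$ and $\tau$ go from $v$ to $r(\sigma)$, so $\tau=\beta\mu$.
Now \eqref{line} gives $y=\alpha\mu\mu^*\beta^*=x$.
\end{proof}

We can now recover \cite[Theorems 4.12 and 4.13]{AMMS2}.

\begin{theor}\label{minimal}
Let $E$ be an arbitrary graph.
\begin{enumerate}
\item For $v\in E^0$, the left ideal $Lv$ is minimal if and only if $v\in P_l(E)$.
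\item If $M$ is a minimal left ideal of $L$, there is $v\in P_l(E)$ with $M\cong Lv$ and $M\subseteq LvL$.
\end{enumerate}
\end{theor}

\begin{proof}
(1) One direction is Proposition \ref{necessary}. For the other, let $v\in P_l(E)$ and let
$z=\sum_{x\in B_v}k_xx$ be a nonzero element of $Lv$. Choose $x$ with $k_x\neq0$. Lemma \ref{orth} gives
$v=k_x^{-1}x^*z$, so $Lz=Lv$.

(2) The embedding of Proposition \ref{embed} is onto, by minimality. Thus $M=Lvy\subseteq LvL$ and $M\cong Lv$.
In particular $Lv$ is minimal, and $v\in P_l(E)$ by (1).
\end{proof}

\section{The socle and its matrix decomposition}

Lemma \ref{orth} also supplies matrix units for the ideal generated by a line point. For other descriptions of
this ideal see \cite[Section 2.6]{AAS}.

\begin{prop}\label{matrix}
If $v\in P_l(E)$, then $LvL\cong\mathbb M_{B_v}(K)$ as $K$-algebras, and $LvL$ is a sum of minimal left ideals
of $L$.
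\end{prop}

\begin{proof}
The elements $e_{x,y}=xy^*$, for $x,y\in B_v$, span $(Lv)(Lv)^*=LvL$. By Lemma \ref{orth},
\[
e_{x,y}\,e_{x',y'}=\delta_{y,x'}\,e_{x,y'}\qquad\text{and}\qquad
x^*e_{x',y'}\,y=\delta_{x,x'}\,\delta_{y,y'}\,v .
\]
So they multiply as matrix units and are linearly independent. Moreover $LvL=\sum_{y\in B_v}Lvy^*$, and each
summand is a nonzero homomorphic image of the simple module $Lv$.
\end{proof}

The two main results follow. For countable graphs they are \cite[Theorems 5.2 and 5.6]{AMMS2}.

\begin{theor}\label{generators}
Let $E$ be an arbitrary graph, and let $H$ be the smallest hereditary and saturated set containing $P_l(E)$. Then
\[
\Soc(L_K(E))=I(P_l(E))=I(H),
\]
and this ideal is also the sum of the minimal right ideals. In particular, the socle is nonzero exactly when $E$
has a line point.
\end{theor}

\begin{proof}
Theorem \ref{minimal}(2) gives $\Soc(L)\subseteq I(P_l(E))$, and Proposition \ref{matrix} gives the opposite
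inclusion. The vertices lying in any ideal form a hereditary and saturated set, because $r(e)=e^*s(e)e$, and
$v=\sum_{s(e)=v}e\,r(e)\,e^*$ for regular $v$. Hence $H\subseteq I(P_l(E))$ and $I(H)=I(P_l(E))$. Finally, the
involution preserves this ideal and exchanges minimal left ideals with minimal right ideals.
\end{proof}

\begin{theor}\label{structure}
Let $E$ be an arbitrary graph. The condition $T(u)\cap T(v)\neq\emptyset$ defines an equivalence relation on
$P_l(E)$. If $\Lambda$ is a set of representatives of its classes, then
\[
\Soc(L_K(E))=\bigoplus_{v\in\Lambda}LvL\;\cong\;\bigoplus_{v\in\Lambda}\mathbb M_{B_v}(K).
\]
Thus the socle is zero or locally matricial, that is, a direct limit of finite products of finite matrix algebras
over $K$. If $E$ is countable, it is a countable direct sum of algebras $\mathbb M_{n}(K)$ with
$n\in\mathbb N\cup\{\infty\}$.
\end{theor}

\begin{proof}
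Let $u,v\in P_l(E)$. If $T(u)$ meets $T(v)$, there is a monomial $x=\alpha\beta^*$ with $s(\alpha)=u$ and
$s(\beta)=v$. By \eqref{line}, $u=xvx^*$ and $v=x^*ux$, so $LuL=LvL$. If the two sets are disjoint there is no
such monomial. Then $uLv=0$ and $(LuL)(LvL)=0$, and these two ideals differ because $0\neq v\in(LvL)^2$. The
condition therefore says exactly that $LuL=LvL$, so it is an equivalence relation.

By Theorem \ref{generators}, $\Soc(L)=\sum_{v\in\Lambda}LvL$, and distinct summands annihilate each other. If a
finite sum $\sum_v a_v$ with $a_v\in LvL$ is zero, then $a_v(LvL)=0$ for each $v$. Since $LvL$ is a matrix
algebra by Proposition \ref{matrix}, this forces $a_v=0$. So the sum is direct and has the stated form.

Restricting to finitely many $v\in\Lambda$ and to finite subsets of the $B_v$ exhibits the socle as a directed
union of finite products of finite matrix algebras. If $E$ is countable, so is its set of paths, and hence so
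are $\Lambda$ and all the sets $B_v$.
\end{proof}

\end{document}
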